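\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Minimal Lagrangians beyond the almost isoclinic region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimal Lagrangians in $\C^n$ whose characteristic angles differ by at most $\delta$ at each point. Differences below $\pi/2$ give the almost isoclinic condition of Lee and Wang. We prove a Bernstein theorem for $\delta\le\delta_0$, where $\delta_0\approx105.2^\circ$ solves $\tan\delta=-2\delta$: a complete connected example is a plane if $n\le6$, if $\delta<n\pi/(2n-2)$, or if it has Euclidean volume growth. In particular, no lower bound on the Lee--Wang function $\Lambda$ is needed in the almost isoclinic case. We also find the largest concave power of $\Lambda$. In the opposite direction, we construct by hand a non-flat graphical special Lagrangian cone in $\C^{26}$ with $\delta<3\pi/4$.
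\end{abstract}

\maketitle

\section{\bf Introduction}

A Bernstein theorem for minimal Lagrangians in $\C^n$ deduces flatness from a restriction on the Gauss image. Such restrictions are conveniently expressed through characteristic angles. Every Lagrangian plane has the form $e^{iS}\R^n$ with $S$ real and symmetric, and its characteristic angles are the eigenvalues $\theta_1,\dots,\theta_n$ of $S$. For the graph of $\n u$, one can take $S=\arctan\n^2u$.

Lee and Wang \cite{LW26a} introduced the \textit{almost isoclinic region} $\mathcal{AI}(n)$, where $|\theta_j-\theta_k|<\pi/2$ for all $j$ and $k$, together with the positive function
\[
\Lambda=\prod_{j<k}\cos(\theta_j-\theta_k)
\]
on it. They proved that $\log\Lambda$ is concave for the Grassmannian metric. They concluded that a complete connected almost isoclinic minimal Lagrangian with $\inf\Lambda>0$ is a plane. We improve both statements, beginning with the optimal form of the first.

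\begin{thm}\label{thm:concave}
Let $n\ge2$ and $q>0$. Then $\Lambda^q$ is concave on $\mathcal{AI}(n)$ if and only if $q\le1/\lfloor n^2/4\rfloor$.
\end{thm}

A gradient term corresponding to $q=1/n^2$ appears in \cite{LW26b}.

Our main result is that rigidity persists well past the boundary of $\mathcal{AI}(n)$. Write $\osc S=\theta_{\max}-\theta_{\min}$. We call a Lagrangian \textit{$\delta$-isoclinic} if its tangent planes admit a continuous choice of characteristic angles with $\osc S\le\delta$; see Definition~\ref{def:iso}. For a gradient graph, this holds when $\arctan\lambda_{\max}-\arctan\lambda_{\min}\le\delta$, where the $\lambda_j$ are the eigenvalues of $\n^2u$. Let
\[
\delta_0\approx1.8366\approx105.2^\circ
\]
be the root of $\tan\delta=-2\delta$ in $(\pi/2,\pi)$. It satisfies $7\pi/12<\delta_0<3\pi/5$.

\begin{thm}\label{thm:Bernstein}
Let $M$ be a complete connected immersed minimal Lagrangian in $\C^n$, $n\ge2$, which is $\delta$-isoclinic for some $\delta\le\delta_0$. Then $M$ is a plane in each of the following cases.
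\begin{enumerate}
\item $\delta<\frac{n\pi}{2(n-1)}$. This is automatic when $n\le6$.
\item $M$ is properly immersed with Euclidean volume growth.
\item $M$ is the entire graph of $\n u$, and $\n^2u$ is bounded from below or from above.
\end{enumerate}
In particular, every complete connected almost isoclinic minimal Lagrangian is a plane.
\end{thm}

For entire graphs, Bernstein theorems were obtained by Yuan \cite{Y02}, Tsui--Wang \cite{TW02}, and Warren--Yuan \cite{WY08}. This line of work leads to Ding's theorem \cite{D23}, which assumes $3+\lambda_j^2+2\lambda_j\lambda_k\ge0$ for all $j,k$, up to a small dimensional improvement. Ogden--Yuan \cite{OY24} treat a one-sided bound on the angles in terms of the phase. For $n\le4$, a one-sided Hessian bound alone suffices \cite{Y02,NV13,OY24}.

The last sentence of Theorem~\ref{thm:Bernstein} can also be deduced from \cite{TW02} once $M$ is known to be a graph with bounded slope. The substance of the theorem therefore lies in the range $\delta>\pi/2$. There the hypothesis allows both matrices
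\[
S=\pm\tfrac\delta n\diag(n-1,-1,\dots,-1),
\]
for which $\lambda_1\lambda_2\to-\infty$ as $\delta\uparrow n\pi/(2n-2)$. For larger $\delta$, the allowed planes of a given phase do not even fit in one graph chart over a plane $e^{i\varphi}\R^n$.

The proof has two ingredients. The first is that $|S|^2$ is subharmonic when $\delta\le\delta_0$, although it is not convex on the Grassmannian beyond $\pi/2$. The second replaces the graph structure, and holds in any codimension. We write $A$ for the second fundamental form and $G(n,N)$ for the Grassmannian.

\begin{thm}\label{thm:criterion}
Let $M^n$, $n\ge2$, be a connected immersed minimal submanifold of $\R^N$ whose bounded harmonic functions form a finite-dimensional space. Suppose that its Gauss map factors as $\iota\circ\gamma$, where $\iota\colon X\to G(n,N)$ is an immersion of a manifold and $\gamma\colon M\to X$ is smooth with relatively compact image. If $\D(F\circ\gamma)\ge|A|^2$ for some smooth function $F$ on $X$, then $M$ lies in an $n$-plane.
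\end{thm}

The assumption on harmonic functions follows from Euclidean volume growth \cite{CM98,L97}. Jost--Xin--Yang \cite{JXY12} constructed strictly convex functions on compact subsets of a sphere minus a half-equator. They derived a Bernstein theorem for hypersurfaces with Euclidean volume growth and a Neumann--Poincar\'e inequality, and Ding \cite{D20} removed that inequality for embedded hypersurfaces. With their convex functions, Theorem~\ref{thm:criterion} gives the same conclusion without embeddedness.

Some bound on $\delta$ below $\pi$ is necessary, at least for cones. Bhattacharya, Orriols, and Skorobogatova \cite{BOS26} found a non-flat graphical special Lagrangian cone in $\C^5$ by a computer-assisted argument. We use the octonionic version of their ansatz, which goes back to \cite{NTV12}, and obtain an explicit bound without numerics.

\begin{thm}\label{thm:cones}
\leavevmode
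\begin{enumerate}
\item A $\delta_0$-isoclinic regular minimal Lagrangian cone in $\C^n$ is a union of planes.
\item There is a non-quadratic $2$-homogeneous function $u$, smooth on $\R^{26}\setminus\{0\}$, with $\sum_j\arctan\lambda_j=0$ and $\arctan\lambda_{\max}-\arctan\lambda_{\min}<3\pi/4$.
\end{enumerate}
\end{thm}

The optimal dimension-free constant for cones thus lies between $105^\circ$ and $135^\circ$. We do not determine it, although $\delta_0$ is optimal for the class of functions we use (Remark~\ref{rmk:optimal}). We also leave open whether the conditions (1)--(3) in Theorem~\ref{thm:Bernstein} can be dropped for $n\ge7$, and whether our cone has a smooth complete counterpart.

Section~\ref{sec:pre} sets up the characteristic angles and a Hessian formula. Section~\ref{sec:concave} proves Theorem~\ref{thm:concave} and constructs the subharmonic function. Section~\ref{sec:ex} contains the examples. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}, and the Bernstein theorems in Section~\ref{sec:Bernstein}.

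\section{\bf Preliminaries}\label{sec:pre}

\subsection{Characteristic angles}

Let ${\rm Lag}(n)=U(n)/O(n)$ be the unoriented Lagrangian Grassmannian. It embeds in $U(n)$ by $U\R^n\mapsto W=UU^T$. For a real symmetric matrix $S$, set $E(S)=e^{iS}\R^n$, so that $W=e^{2iS}$. If $v_j$ is an orthonormal eigenbasis of $S$, then $e_j=e^{i\theta_j}v_j$ is an orthonormal basis of $E(S)$. We abbreviate $\theta_{jk}=\theta_j-\theta_k$.

The differential of $S\mapsto e^{2iS}$ multiplies the $(j,k)$-entry by $2ie^{i(\theta_j+\theta_k)}\sin\theta_{jk}/\theta_{jk}$. Hence $E$ is a local diffeomorphism on
\[
\mathcal D=\{S:\osc S<\pi\}.
\]

\begin{definition}\label{def:iso}
Let $0\le\delta<\pi$. An immersed Lagrangian $M$ is {\bf $\delta$-isoclinic} if there is a continuous map $S$ from $M$ to the traceless symmetric matrices such that $\osc S\le\delta$ and, for each $p\in M$, $T_pM=e^{i\varphi}E(S(p))$ for some $\varphi\in\R$.
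\end{definition}

An almost isoclinic Lagrangian is $\pi/2$-isoclinic. Indeed, the eigenvalues of $W$ then lie in an open half-circle, and we take $S$ to be the traceless part of $\frac1{2i}\log W$ for a branch of the logarithm on that half-circle. The result is independent of the choices and is continuous.

\begin{lemma}\label{lem:normalize}
Let $M$ be a connected $\delta$-isoclinic minimal Lagrangian. After multiplying $M$ by a unit complex number, $T_pM=E(S(p))$ for all $p$. Moreover, $S$ is smooth and $|\theta_j|\le\frac{n-1}n\delta$.
\end{lemma}

\begin{proof}
The function $e^{2i\varphi}I=We^{-2iS}$ is continuous, and $\det W=e^{2in\varphi}$ is constant by minimality \cite{HL82}. So $e^{2i\varphi}$ is constant. Smoothness follows because $E$ is a local diffeomorphism. The bound follows from $\tr S=0$, which gives $n\theta_j=\sum_k\theta_{jk}$.
\end{proof}

\subsection{Hessians of functions of the angles}

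Let $F$ be a smooth $O(n)$-invariant function on an open subset of $\mathcal D$. We regard it locally as a function on ${\rm Lag}(n)$, and let $F_j$ and $F_{jk}$ be its partial derivatives in the angles. For symmetric $B$, the curve $t\mapsto e^{iS}e^{itB}\R^n$ is a geodesic, and we identify its initial velocity with $B$. Write $B=(b_{jk})$ in the basis $v_j$.

\begin{lemma}\label{lem:Hess}
We have
\[
\Hess F(B,B)=\sum_{j,k}F_{jk}b_{jj}b_{kk}+\sum_{j\ne k}(F_j-F_k)\cot\theta_{jk}\;b_{jk}^2,
\]
where the coefficients are extended by continuity to $\theta_j=\theta_k$.
\end{lemma}

\begin{proof}
We may assume that the numbers $w_j=e^{2i\theta_j}$ are distinct. Along the geodesic, $W$ is conjugate to $e^{2iS}e^{2itB}$. By second-order perturbation theory, its eigenvalues are
\[
w_j\Big(1+2itb_{jj}-2t^2b_{jj}^2-2t^2\sum_{k\ne j}\frac{w_j+w_k}{w_j-w_k}b_{jk}^2\Big)+O(t^3).
\]
Since $(w_j+w_k)/(w_j-w_k)=-i\cot\theta_{jk}$, this means
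\[
\theta_j(t)=\theta_j+tb_{jj}+t^2\sum_{k\ne j}\cot\theta_{jk}\,b_{jk}^2+O(t^3).
\]
Now differentiate $F$ twice.
\end{proof}

\section{\bf Concavity of $\Lambda$ and a subharmonic function}\label{sec:concave}

\subsection{The optimal power of $\Lambda$}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Put $N_n=\lfloor n^2/4\rfloor$ and $\mathcal P=\{\theta\in\R^n:|\theta_{jk}|<\pi/2\text{ for all }j,k\}$. We claim that
\[
\sum_{j<k}\sin^2\theta_{jk}\le N_n\quad\text{on }\mathcal P.
\]
After a translation, all angles lie in $[0,\pi/2]$. As a function of one angle $\theta_j$, the sum is a constant minus $\frac R2\cos(2\theta_j-\alpha)$, where $Re^{i\alpha}=\sum_{k\ne j}e^{2i\theta_k}$ with $R\ge0$ and $\alpha\in[0,\pi]$. Its maximum over $[0,\pi/2]$ is therefore attained at an endpoint. Moving the angles to endpoints one at a time, we bound the sum by $m(n-m)\le N_n$ for some integer $m$.

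Along a line $\theta+tx$ in $\mathcal P$, with $x_{jk}=x_j-x_k$, the Cauchy--Schwarz inequality now gives
\[
\big((\log\Lambda)'\big)^2=\Big(\sum_{j<k}x_{jk}\tan\theta_{jk}\Big)^2\le N_n\sum_{j<k}\frac{x_{jk}^2}{\cos^2\theta_{jk}}=-N_n(\log\Lambda)''.
\]
Hence $F=\Lambda^q$ is concave on the convex set $\mathcal P$ when $qN_n\le1$. Being symmetric, it also satisfies $(F_j-F_k)\theta_{jk}\le0$. On $\mathcal P$, $\cot\theta_{jk}$ has the sign of $\theta_{jk}$, so both sums in Lemma~\ref{lem:Hess} are non-positive.

Conversely, consider the geodesic $E(t\diag(I_m,0))$ with $m=\lfloor n/2\rfloor$. Along it, $\Lambda^q=(\cos t)^{qN_n}$, which is concave on $(0,\pi/2)$ only if $qN_n\le1$.
\end{proof}

\subsection{Passing the boundary of the almost isoclinic region}

Let $M$ be as in Lemma~\ref{lem:normalize}, and put $h_{jk\ell}=\langle A(e_j,e_k),Je_\ell\rangle$. This tensor is symmetric in all three indices. The Gauss map is harmonic \cite{RV70}, and its differential sends $e_\ell$ to the matrix $(h_{jk\ell})_{j,k}$.

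For a smooth function $f\colon\R\to\R$ with derivative $\phi$, set
\begin{gather*}
m_\phi(a,b)=(\phi(a)-\phi(b))\cot(a-b),\qquad m_\phi(a,a)=\phi'(a),\\
T_\phi(a,b,c)=m_\phi(a,b)+m_\phi(b,c)+m_\phi(a,c).
\end{gather*}
Lemma~\ref{lem:Hess} and the symmetry of $h$ give
\begin{equation}\label{eq:Laplacian}
\D\tr f(S)=\sum_{j,k,\ell}m_\phi(\theta_j,\theta_k)h_{jk\ell}^2=\frac13\sum_{j,k,\ell}T_\phi(\theta_j,\theta_k,\theta_\ell)h_{jk\ell}^2.
\end{equation}
For $f=-\log\cos$, this is the formula for the volume element that is symmetrized in the same way in \cite{Y02,TW02}. We choose a different $f$.

\begin{prop}\label{prop:subharmonic}
On a $\delta$-isoclinic minimal Lagrangian with $0<\delta\le\delta_0$,
\[
\D|S|^2\ge\tfrac23(1+2\delta\cot\delta)|A|^2\ge0.
\]
Moreover, for each $n$ there is a smooth $f$ such that $\D\tr f(S)\ge|A|^2$ on every $\delta_0$-isoclinic minimal Lagrangian in $\C^n$.
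\end{prop}

\begin{proof}
The function $G(t)=t\cot t=1-2\sum_{m\ge1}\zeta(2m)(t/\pi)^{2m}$ is strictly decreasing and strictly concave on $[0,\pi)$. Thus, for $a\ge b\ge c$ with $a-c\le\delta$,
\[
T_{\rm id}(a,b,c)=G(a-b)+G(b-c)+G(a-c)\ge1+2G(a-c)\ge1+2G(\delta).
\]
As $1+2G(\delta_0)=0$, the first assertion follows from \eqref{eq:Laplacian}.

Let $\mathcal T$ be the compact set of triples of eigenvalues, with repetition allowed, of traceless $n\times n$ matrices with $\osc S\le\delta_0$. On $\mathcal T$ we have $T_{\rm id}\ge0$, with equality only if $a-c=\delta_0$ and $b\in\{a,c\}$. In that case $a$ and $c$ are the extreme eigenvalues, and $\tr S=0$ gives $a\ge\delta_0/n$ and $c\le-\delta_0/n$.

Choose a smooth function $\chi$ equal to $1$ on $[\delta_0/2n,\infty)$ and to $-1$ on $(-\infty,-\delta_0/2n]$. Then $T_\chi=4\cot\delta_0<0$ on the zero set of $T_{\rm id}$ in $\mathcal T$. By compactness, $T_{{\rm id}-\eps\chi}>0$ on $\mathcal T$ for small $\eps>0$. Take $f$ to be a large multiple of a primitive of ${\rm id}-\eps\chi$.
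\end{proof}

\begin{remark}\label{rmk:optimal}
No single $f$ improves on $\delta_0$ in all dimensions. Let $\delta_0<\delta<\pi$, and suppose that $T_\phi\ge0$ on all triples that occur for some $n$. The triples $(a,a,a)$ give $\phi'\ge0$ on $[-\delta,\delta]$. For $-\delta\le c\le0$, put $D(c)=\phi(c+\delta)-\phi(c)\ge0$. The triples $(c+\delta,c,c)$ and $(c+\delta,c+\delta,c)$ show that $\phi'(c)$ and $\phi'(c+\delta)$ are both at least $-2D(c)\cot\delta$. Integrating by parts,
\[
\int_{-\delta}^0D\,dc=\int_{-\delta}^0\big((c+\delta)\phi'(c)-c\,\phi'(c+\delta)\big)\,dc\ge-2\delta\cot\delta\int_{-\delta}^0D\,dc.
\]
Since $-2\delta\cot\delta>1$, we get $D\equiv0$. So $\phi$ is constant on $[-\delta,\delta]$, and $\tr f(S)$ is constant.
\end{remark}

\section{\bf Examples}\label{sec:ex}

\subsection{The catenoid}

The Lagrangian catenoid \cite{HL82} has characteristic angles
\[
(\theta,\dots,\theta,-(n-1)\theta),\qquad0<\theta<\pi/n.
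\]
At each point, these can be moved modulo $\pi$ into an interval of length $\pi/2$. The continuous choice, however, has $\osc S=n\theta$, which approaches $\pi$. So the continuity in Definition~\ref{def:iso} is essential. Without it, the strict inequality $\osc S<\pi/2$ in the last sentence of Theorem~\ref{thm:Bernstein} could not be relaxed at all.

\subsection{A cone in dimension $26$}

We now prove Theorem~\ref{thm:cones}(2). The cone will be generated by a function $\beta(s)$. Put $w=-\beta'$, $C=\cosh s$, and $c=\cos\beta$, and consider the equation
\begin{equation}\label{eq:ODE}
\begin{split}
\frac{w'}{1+w^2}&=\frac{13(2w\sinh s-\sin\beta)}{2C+c}+\frac{4(\sin\beta-w\sinh s)}{C+c}\\
&=\frac{(18C+22c)\,w\sinh s-(5C+9c)\sin\beta}{(2C+c)(C+c)}.
\end{split}
\end{equation}
It is invariant under $s\mapsto-s$, so solutions with $w(0)=0$ have $\beta$ even.

\begin{lemma}\label{lem:ODE}
Equation~\eqref{eq:ODE} has an even solution on $\R$ such that, for $s\ge0$,
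\[
\frac\pi2<\beta<\frac{3\pi}4\quad\text{and}\quad0\le w\le B:=\frac{\sin\beta}{2e^s+c}.
\]
\end{lemma}

\begin{proof}
We shoot from $\beta(0)=b$ and $w(0)=0$, with $b\in[b_1,3\pi/4]$ and $b_1=\arccos(-5/9)$.

\textit{Step 1: estimates while $0\le w\le B$.} Put $k=-2c-e^{-s}$, so that $k(0)\ge1/9$. Then
\[
k'=2(B-w)\sin\beta-\frac{ck}{2e^s+c}.
\]
Since $k>0$ implies $c<0$, the function $k$ is increasing. Hence $\pi/2<\beta\le b$, and the solution continues as long as $0\le w\le B$. Differentiating $B$ along the solution gives
\[
B'=-B(1+B^2)-(B-w)\frac{e^sk}{(2e^s+c)^2}\le-B(1+w^2).
\]
Let $Q=(18C+22c)\sinh s/((2C+c)(C+c))$ and $\rho=1-w/B$. Using $e^s=C+\sinh s$ and $2(C+c)=e^s-k$, we can rewrite \eqref{eq:ODE} as
\[
\frac{w'}{1+w^2}=B\Big(\frac{8k}{e^s-k}-1-\rho Q\Big).
\]
Moreover, $Q\le10\tanh s\le10s$, because
\[
10(2C+c)(C+c)-C(18C+22c)=2(C+2c)^2+2c^2.
\]
Combining these facts,
\begin{equation}\label{eq:rho}
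\rho'\le-(1+w^2)\Big(\frac{8k}{e^s-k}-\rho(1+10s)\Big).
\end{equation}

\textit{Step 2: the two exits.} If $w$ reaches $B$, then \eqref{eq:rho} shows that it crosses $B$ transversally. Suppose instead that $w>0$ on $(0,s_1)$ and $w(s_1)=0$. If $w'(s_1)=0$, then $5C+9c=0$ at $s_1$, and differentiating \eqref{eq:ODE} gives $w''(s_1)<0$. This contradicts $w>0$ before $s_1$. So $w'(s_1)<0$.

Let $I_-$ be the set of $b$ for which $w$ becomes negative before it reaches $B$. Let $I_+$ be the set of $b>b_1$ for which $w$ exceeds $B$ before it returns to $0$. Note that $w'(0)>0$ when $b>b_1$. Both sets are open in $[b_1,3\pi/4]$, and they are disjoint. By transversality, any $b>b_1$ outside both gives a global solution with $0\le w\le B$. It remains to show that $b_1\in I_-$ and $3\pi/4\in I_+$.

\textit{Step 3: the endpoints.} For $b=b_1$, we have $w=O(s^2)$ and $5C+9c=\frac52s^2+O(s^3)$. Thus $w'<0$ for small $s>0$, and $b_1\in I_-$.

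For $b=3\pi/4$, we have $k\ge k(0)=\sqrt2-1$. By convexity,
\[
\frac{8k}{e^s-k}\ge\frac8{(\sqrt2+1)e^s-1}\ge4\sqrt2-4(\sqrt2+1)s\ge\frac{28}5-10s.
\]
Put $t=1-2s$ for $0\le s\le1/2$. At any point where $\rho=t^2$, the bracket in \eqref{eq:rho} is at least
\[
\tfrac35+5t-t^2(6-5t)>4t.
\]
Here we used $t^2(6-5t)\le\min\{9t/5,32/25\}<t+3/5$ on $[0,1]$. So $\rho'<-4t=(t^2)'$ at such a point. As $\rho(0)=1$, it follows that $\rho<(1-2s)^2$ for $s>0$ until $\rho$ vanishes, which must happen before $s=1/2$. Hence $3\pi/4\in I_+$.
\end{proof}

We recall the following standard facts; see \cite{H90}. Let $V\simeq\R^{26}$ be the space of traceless Hermitian $3\times3$ octonionic matrices, on which $F_4$ acts orthogonally and irreducibly. Let $\mathfrak a=\{x\in\R^3:x_1+x_2+x_3=0\}$ be the plane of diagonal matrices, and put
\[
\alpha_1=x_1-x_2,\qquad\alpha_2=x_2-x_3,\qquad\alpha_3=\alpha_1+\alpha_2.
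\]
Thus $|x|^2=\frac13\sum_j\alpha_j(x)^2$. Every orbit meets the closed chamber $\{\alpha_1,\alpha_2\ge0\}$ exactly once, and it meets $\mathfrak a$ orthogonally. Suppose that $u$ is invariant and $u_0=u|_{\mathfrak a}$. In the open chamber, the eigenvalues of $\n^2u$ are those of $\n^2u_0$, together with the three numbers $\alpha_j(\n u_0)/\alpha_j(x)$, each with multiplicity $8$.

\begin{proof}[Proof of Theorem~\ref{thm:cones}(2)]
Take $\beta$ from Lemma~\ref{lem:ODE}, and put $\tau=s+i\beta$. Define $\zeta(s)\in\mathfrak a\otimes\C$ by $\alpha_1(\zeta)=e^{\tau/2}$ and $\alpha_2(\zeta)=e^{-\tau/2}$. Set
\[
\kappa=\arctan w,\qquad\chi=\arg\cosh(\tau/2),\qquad\psi=\frac{\kappa-8\chi}{26},\qquad z=e^{i\psi}\zeta.
\]

\textit{Step 1: a Lagrangian cone in $\mathfrak a\otimes\C$.} With the Hermitian product, direct computation gives
\[
|\zeta|^2=\tfrac23(2C+c),\quad\langle\zeta',\zeta\rangle=\tfrac13(1-iw)(2\sinh s+i\sin\beta),\quad\chi'=\frac{\sin\beta-w\sinh s}{2(C+c)}.
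\]
Equation~\eqref{eq:ODE} says precisely that $\psi'|\zeta|^2+\im\langle\zeta',\zeta\rangle=0$, that is, $\im\langle z',z\rangle=0$. Also, $\det(\zeta,\zeta')$ is a nonzero real multiple of $\tau'=1-iw$. Hence
\[
\Gamma=\{rz(s):r>0,\ s\in\R\}
\]
is an immersed Lagrangian cone. Its two characteristic angles can be written as $\psi+\frac12(-\kappa\pm\mu)$ with $\mu\in[0,\pi]$.

\textit{Step 2: the angles.} Replacing $s$ by $-s$ negates the angles, so we assume $s\ge0$. Any unit vector $e$ in a Lagrangian $2$-plane with angles $\theta_\pm$ satisfies
\[
\re\big(e^{-i(\theta_++\theta_-)}\,e\cdot e\big)=\cos(\theta_+-\theta_-),
\]
where the dot is the complex bilinear product. Apply this to $e=z/|z|$. Since $\zeta\cdot\zeta=\frac23(2\cosh\tau+1)$, we obtain
\begin{equation}\label{eq:mu}
\cos\mu=\cos\kappa\;\frac{2Cc+1-2w\sinh s\sin\beta}{2C+c}.
\end{equation}
Therefore
\[
\cos\mu-\cos(\beta-\kappa)=\cos\kappa\,\sin\beta\;\frac{\sin\beta-w(2e^s+c)}{2C+c}\ge0,
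\]
and so $\mu\le\beta-\kappa$. Thus both angles of $\Gamma$ lie in $[\psi-\beta/2,\psi+\beta/2]$.

The three numbers $\arg\alpha_j(z)$ are $\psi\pm\beta/2$ and $\psi+\chi$. They lie in the same interval, because $0\le\chi\le\beta/2$. Finally, $|\psi|\le2\beta/13$. So all five angles are bounded in absolute value by
\[
\frac{17\beta}{26}\le\frac{51\pi}{104}<\frac\pi2.
\]

\textit{Step 3: the potential.} By Step 2, taking real parts is a local diffeomorphism from $\Gamma$ into the open chamber. Hence the ratio $\re\alpha_1(z)/\re\alpha_2(z)$ is strictly monotone in $s$, and it runs from $0$ to $\infty$. So $\Gamma$ is the graph of $\n u_0$ over the whole open chamber, where $u_0$ is $2$-homogeneous with bounded Hessian.

Let $u$ be the invariant extension of $u_0$ to $V$. Away from the singular orbits, its characteristic angles are the five angles above, with multiplicities $1,1,8,8,8$. Their sum is $26\psi+8\chi-\kappa=0$, and their oscillation is $\beta\le\beta(0)<3\pi/4$.

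Write $u_0=r^2f(\vartheta)$ in polar coordinates, with $0<\vartheta<\pi/3$. The ratios $\alpha_j(\n u_0)/\alpha_j(x)$ are bounded, so $f'\to0$ at both ends. As $s\to\infty$, $\beta$ converges, $w\to0$, and $w\sinh s$ is bounded. By \eqref{eq:mu}, the angles of $\Gamma$ converge, and hence so does $\D u_0=4f+f''$. Thus $f\in C^2([0,\pi/3])$, with $f'=0$ at the endpoints.

On the unit sphere of $V$, $\vartheta$ and $\pi/3-\vartheta$ are the distances to the two singular orbits. It follows that $u\in C^2(V\setminus\{0\})$. By continuity, the equation and the bound hold on all of $V\setminus\{0\}$, and $u$ is smooth there by elliptic regularity. An invariant quadratic form is a multiple of $|x|^2$ and has oscillation zero. Since $\beta>\pi/2$, the function $u$ is not quadratic.
\end{proof}

\section{\bf Proof of the flatness criterion}\label{sec:criterion}

The idea of Theorem~\ref{thm:criterion} is to add to $F$ a subharmonic function with a cusp. Its existence is a nonlinear version of the Stein--Weiss inequality for gradients of harmonic functions \cite{SW60}. Fix an $n$-plane $P\subset\R^N$. With $\Pi$ denoting orthogonal projection, define $g\ge0$ on $G(n,N)$ by
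\[
g(T)^2=\tfrac12|\Pi_T-\Pi_P|^2=n-\tr(\Pi_T\Pi_P).
\]

\begin{lemma}\label{lem:cusp}
Let $M^n\subset\R^N$ be minimal, $n\ge2$, and let $\alpha=1-1/n$. Then $g(TM)^\alpha$ is subharmonic on the set where $g^2<1/(n^2+1)$.
\end{lemma}

\begin{proof}
Let $y_a$ be orthonormal linear coordinates on $P^\perp$. They are harmonic on $M$, and $g^2=\sum_a|\n y_a|^2$. Put $Y=\sum_a|\n^2y_a|^2=|\Pi_{P^\perp}A|^2$. A unit normal vector $\xi$ satisfies $|\Pi_P\xi|^2\le\tr(\Pi_P(I-\Pi_T))=g^2$, so
\[
Y\ge(1-g^2)|A|^2.
\]
The Bochner formula and ${\rm Ric}\ge-|A|^2$ give $\frac12\D g^2\ge Y-g^2|A|^2$.

Each $\n^2y_a$ is traceless, so its squared operator norm is at most $\frac{n-1}n|\n^2y_a|^2$. As $g\n g=\sum_a\n^2y_a(\n y_a)$, it follows that $|\n g|^2\le\frac{n-1}nY$ where $g>0$. Since $(2-\alpha)\frac{n-1}n=1-n^{-2}$, we find
\[
\D g^\alpha=\alpha g^{\alpha-2}\big(\tfrac12\D g^2-(2-\alpha)|\n g|^2\big)\ge\alpha g^{\alpha-2}\Big(\frac{1-g^2}{n^2}-g^2\Big)|A|^2\ge0.
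\]
Finally, a non-negative continuous function is subharmonic if it is subharmonic where it is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $K$ be the closure of $\gamma(M)$. We regard functions on $X$ as functions on $M$ through $\gamma$. A smooth function $\psi$ on $X$ is locally the pull-back of a smooth function on $G(n,N)$. The harmonicity of the Gauss map and the compactness of $K$ therefore give
\begin{equation}\label{eq:dominate}
|\D\psi|\le C_\psi|A|^2\le C_\psi\D F.
\end{equation}

\textit{Step 1: the limit set.} Fix $o\in M$ and an exhaustion of $M$ by smooth relatively compact domains $\Omega_j\ni o$. Let $H_j\psi$ be the harmonic function on $\Omega_j$ with boundary values $\psi$. If $\psi$ is bounded and subharmonic, then $H_j\psi$ increases to a bounded harmonic function $H\psi\ge\psi$.

By \eqref{eq:dominate}, every smooth $\psi$ on $X$ is a difference of two such functions. So $H\psi=\lim H_j\psi$ exists for smooth $\psi$ and, by uniform approximation, for all $\psi\in C(K)$. The positive functional $\psi\mapsto H\psi(o)$ is given by a probability measure $\nu$ on $K$. Let $\Sigma$ be its support.

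If $\psi\in C(K)$ is non-negative and vanishes on $\Sigma$, then $H\psi\equiv0$ by the strong maximum principle. Apply this to $(\Phi-\max_\Sigma\Phi)_+$. We conclude that any $\Phi\in C(K)$ which is subharmonic on $M$ satisfies
\begin{equation}\label{eq:max}
\Phi\le H\Phi\le\max_\Sigma\Phi\quad\text{on }M.
\end{equation}

\textit{Step 2: $\Sigma$ is finite.} Suppose that $\psi$ is smooth and $H\psi\equiv0$. The functions $C_\psi F\pm\psi$ are subharmonic, so $|\psi|\le C_\psi(HF-F)$ on $M$. Applying $H_j$ at $o$ and letting $j\to\infty$, we get $\int|\psi|\,d\nu=0$. Thus $\psi$ vanishes on $\Sigma$.

Given distinct points $P_1,\dots,P_m\in\Sigma$, choose smooth functions $\psi_a$ with $\psi_a(P_b)=\delta_{ab}$. By what we just proved, the bounded harmonic functions $H\psi_a$ are linearly independent. Hence $\Sigma$ is finite.

\textit{Step 3: the cusp.} Let $P\in\Sigma$ maximize $F|_\Sigma$. Let $g$ be the function above for the plane $\iota(P)$, pulled back to $X$. Since $\iota$ is an immersion, $g$ is comparable near $P$ to the distance from $P$.

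Choose a smooth cutoff $\eta\ge0$ on $X$ which equals $1$ near $P$. We take its support so small that it contains no other point of $\Sigma$, and that $0<g^2<1/(n^2+1)$ on it away from $P$. Consider
\[
\Phi=F+\eps\eta g^\alpha.
\]
By Lemma~\ref{lem:cusp}, $\Phi$ is subharmonic on the part of $M$ that is mapped near $P$. Away from $P$, the function $\eta g^\alpha$ is smooth, so \eqref{eq:dominate} shows that $\Phi$ is subharmonic on all of $M$ for small $\eps>0$. As $\Phi=F$ on $\Sigma$, \eqref{eq:max} gives $\Phi\le F(P)$ on $M$.

On the other hand, $F\ge F(P)-Cg$ near $P$, and $\alpha<1$. So $\Phi>F(P)$ on a punctured neighborhood of $P$, which $\gamma(M)$ must therefore avoid. Since $P$ lies in the closure of $\gamma(M)$, the set $\gamma^{-1}(P)$ is non-empty, open, and closed. Thus $\gamma$ is constant.
\end{proof}

\section{\bf Bernstein theorems}\label{sec:Bernstein}

\subsection{Minimal cones}

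\begin{proof}[Proof of Theorem~\ref{thm:cones}(1)]
We work on one component of the cone minus its vertex. The tangent plane is constant along rays, and $E$ is a local diffeomorphism, so $S$ is constant along rays. With $f$ as in Proposition~\ref{prop:subharmonic}, the Laplacian of $\tr f(S)$ on the compact link is therefore at least $|A|^2$. Integrating over the link gives $A=0$.
\end{proof}

\subsection{Complete minimal Lagrangians}

The next lemma is due to Colding--Minicozzi \cite{CM98} and Li \cite{L97}. We include Li's short argument.

\begin{lemma}\label{lem:finite}
Let $M^n\subset\R^N$ be a properly immersed minimal submanifold with ${\rm Vol}(M\cap B_R)\le vR^n$ for all $R$. Then its bounded harmonic functions form a finite-dimensional space.
\end{lemma}

\begin{proof}
Take an $m$-dimensional space of such functions. Let $D(R)$ be the Gram determinant of a fixed basis for the product $\langle u_1,u_2\rangle_R=R^{-n}\int_{M\cap B_R}u_1u_2$. It is bounded, and it is positive for large $R$. So $0<D(2R)\le2^mD(R)$ for some $R$.

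Let $u_1,\dots,u_m$ be orthonormal for $\langle\cdot,\cdot\rangle_{2R}$. By the arithmetic-geometric mean inequality, $\sum_a\langle u_a,u_a\rangle_R\ge m/2$. At any $x\in M\cap B_R$, we have $\sum_au_a(x)^2=u(x)^2$ for some $u$ in the space with $\langle u,u\rangle_{2R}=1$. The mean value inequality on $M\cap B_R(x)$ bounds this by $2^n/\omega_n$, where $\omega_n$ is the volume of the unit $n$-ball. Hence $m\le2^{n+1}v/\omega_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bernstein}]
Consider case (2) first, and normalize $M$ as in Lemma~\ref{lem:normalize}. We apply Theorem~\ref{thm:criterion} with $X=\mathcal D$, $\iota=E$, $\gamma=S$, and $F=\tr f(S)$. The image of $S$ lies in the compact set $\{\tr S=0,\ \osc S\le\delta_0\}$. The other hypotheses hold by Proposition~\ref{prop:subharmonic} and Lemma~\ref{lem:finite}. Being complete, $M$ is a plane.

We reduce the remaining cases to (2). Suppose that the orthogonal projection $\Pi$ onto some fixed $n$-plane satisfies $|\Pi\xi|\ge c|\xi|$ for all $\xi\in TM$, with $c>0$. The pull-back of the flat metric by $\Pi$ is then complete. So $\Pi|_M$ is a covering map, and hence a diffeomorphism. Thus $M$ is an entire Lipschitz graph, which is proper and has Euclidean volume growth.

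In case (1), Lemma~\ref{lem:normalize} shows that the projection onto $\R^n$ has this property with $c=\cos(\frac{n-1}n\delta)>0$. In case (3), say with $\n^2u$ bounded below, the numbers $\arctan\lambda_j$ lie in $[-\pi/2+2\eps,\pi/2)$ for some $\eps>0$. As in \cite{Y02}, we project onto $e^{i\eps}\R^n$ and take $c=\sin\eps$. The case of an upper bound is symmetric.

Finally, an almost isoclinic Lagrangian falls under case (1) with $\delta=\pi/2$.
\end{proof}

We end with the corresponding curvature estimate. For almost isoclinic minimal Lagrangians, its constant depends only on $n$, and not on $\inf\Lambda$.

\begin{cor}
Let $\delta\le\delta_0$ and $\delta<n\pi/(2n-2)$. There is $C=C(n,\delta)$ with the following property. If $M$ is a $\delta$-isoclinic minimal Lagrangian in $\C^n$ and the closed intrinsic ball of radius $R$ about $p\in M$ is compact, then $|A|(p)\le C/R$.
\end{cor}

\begin{proof}
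Otherwise, point selection and rescaling give $\delta$-isoclinic minimal Lagrangians $M_j$ with $|A|(p_j)=1$ and $|A|\le2$ on intrinsic balls about $p_j$ whose radii tend to infinity. Normalize them as in Lemma~\ref{lem:normalize}. After translation, a subsequence converges smoothly to a complete non-flat minimal Lagrangian immersion. The maps $S$ take values in a compact subset of $\mathcal D$, so $|\n S|\le C|A|$ and they subconverge as well. The limit is therefore $\delta$-isoclinic, contradicting Theorem~\ref{thm:Bernstein}(1).
\end{proof}

\end{document}
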